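\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\ee}{{\rm e}}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Liouville theorems for random conductances under first moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study harmonic functions for stationary ergodic conductances on $\Z^d$, $d\ge3$, assuming only that the conductances and their inverses are integrable. We prove that every harmonic function that grows at most like $|x|^\gamma$, $\gamma<2$, is an affine function of the harmonic coordinates. The exponent is optimal: for every $\gamma>2$ the corresponding space can be infinite-dimensional. We also show that, up to the case of equality, the moment condition $\frac1p+\frac1q<\frac2{d-1}$ of Bella and Sch\"affner is the exact threshold for Liouville theorems of all orders. Local boundedness estimates fail under first moments. We replace them by a bound on the time the walk needs to leave an arbitrary set of small density.

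\medskip\noindent
{\bf Keywords:} Liouville theorem, random conductance model, large-scale regularity, degenerate elliptic equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and the main results}

Let $d\geq3$. Attach a random conductance $\omega(\ee)=\omega(x,y)\in(0,\infty)$ to every nearest neighbor bond $\ee=\{x,y\}$ of $\Z^d$, and denote the law of $\omega$ by $\mathbb P$. A function $u:\Z^d\to\R$ is \emph{harmonic} if
\[
\LL u(x):=\sum_{y\sim x}\omega(x,y)(u(y)-u(x))=0\qquad\text{for all }x\in\Z^d.
\]
We write $\mathcal H_\gamma$ for the space of harmonic functions with $\sup_x(1+|x|)^{-\gamma}|u(x)|<\infty$.

\begin{assumption}\label{ass}
The law $\mathbb P$ is stationary and ergodic under the shifts of $\Z^d$, and $\mathbb E[\omega(\ee)+\omega(\ee)^{-1}]<\infty$ for every bond $\ee$.
\end{assumption}

Under Assumption~\ref{ass} there are \emph{harmonic coordinates} $\Phi:\Z^d\to\R^d$, see Proposition~\ref{P:phi}. They give the $(d+1)$-dimensional space of harmonic functions
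\[
\mathcal A:=\{c+\xi\cdot\Phi\,|\,c\in\R,\ \xi\in\R^d\}.
\]
Our main result is that there are no others below quadratic growth.

\begin{theorem}[Liouville theorem]\label{T}
Let Assumption~\ref{ass} hold. Almost surely, every harmonic function $u$ that satisfies
\[
|u(x)|\le C(1+|x|+|\Phi(x)|)^\gamma\qquad\text{for some $C<\infty$, some $\gamma\in[0,2)$ and all $x\in\Z^d$}
\]
belongs to $\mathcal A$. In particular, $\mathcal H_\gamma\subset\mathcal A$ for all $\gamma<2$.
\end{theorem}

Beyond quadratic growth the answer depends on the exponents $p,q\in[1,\infty]$ for which
\begin{equation}\label{moment}
\omega(\ee)\in L^p(\mathbb P)\quad\text{and}\quad\omega(\ee)^{-1}\in L^q(\mathbb P)\qquad\text{for every bond }\ee.
\end{equation}

\begin{theorem}[Optimality and higher orders]\label{T:opt}\
\begin{enumerate}[(i)]
\item Let $\gamma>2$, $p=1$ and $1\le q<\infty$. There is a stationary ergodic law satisfying \eqref{moment} for which $\dim\mathcal H_\gamma=\infty$ almost surely.
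\item Let $\frac1p+\frac1q>\frac2{d-1}$. There is a stationary ergodic law satisfying \eqref{moment} for which, almost surely, $\dim\mathcal H_\gamma=\infty$ for all $\gamma>d+1$.
\item Let $\frac1p+\frac1q<\frac2{d-1}$ and $\gamma\in(0,\infty)\setminus\mathbb N$. For every stationary ergodic law satisfying \eqref{moment}, the space $\mathcal H_\gamma$ has almost surely the same dimension as the space of harmonic polynomials on $\R^d$ of degree less than $\gamma$.
\end{enumerate}
\end{theorem}

Liouville theorems for oscillating coefficients go back to Avellaneda and Lin \cite{AL89} in the periodic case. Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY15} excluded nonconstant sublinear harmonic functions in a large class of stationary environments. On the supercritical percolation cluster they also identified those of linear growth, and Armstrong and Dario \cite{AD18} treated all orders. For uniformly elliptic ergodic coefficients the subquadratic Liouville theorem is due to Gloria, Neukamm and Otto \cite{GNO20}; see \cite{FO16} for higher orders. The closest predecessor of Theorem~\ref{T} is the work of Bella, Fehrman and Otto \cite{BFO18}. They proved the subquadratic theorem for elliptic systems on $\R^d$, with growth measured on average, under \eqref{moment} with $\frac1p+\frac1q$ up to $\frac2d$.

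Bella and Sch\"affner \cite{BS20} proved a local boundedness estimate for harmonic functions when $\frac1p+\frac1q<\frac2{d-1}$. They deduced that $\Phi(x)-x=o(|x|)$, and thereby improved the quenched invariance principle of \cite{ADS15}. Biskup, Chen, Kumagai and Wang \cite{BCKW21} showed that this pointwise sublinearity can fail under the reverse inequality. More recent regularity theories for degenerate equations assume coarse-grained ellipticity \cite{AK25,AADKM26,AAKT26}, or independence and high moments \cite{GQ26}. As far as we know, under Assumption~\ref{ass} alone it was not known whether $\mathcal H_1$ is finite-dimensional.

\begin{remark}
Theorem~\ref{T} and parts (i) and (ii) of Theorem~\ref{T:opt} are the new contributions. Part (iii) follows from \cite{BS20} by known methods and is included to locate the threshold. We do not decide the endpoints $\gamma=2$ and $\frac1p+\frac1q=\frac2{d-1}$, and we do not claim that the exponent $d+1$ in (ii) is optimal.
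\end{remark}

\subsection{Strategy}

The usual proof of a Liouville theorem compares $u$ on every large scale with a solution of the homogenized equation. This needs a norm in which harmonic functions do not concentrate on small sets. Under Assumption~\ref{ass} they can concentrate, on long insulated wires. We therefore measure $u$ only outside an exceptional set $E$ of small density. The set $E$ depends on $u$, and we control its influence by running the random walk until it leaves $E$.

Set $\rho(x):=|x|\vee|\Phi(x)|$, and let $Y$ be the walk with generator $f^{-1}\LL$, where $f$ is defined in \eqref{def:f}. Its law and expectation, given $\omega$ and $Y_0=x$, are $\bP_x$ and $\bE_x$.

\begin{theorem}[Escape from sparse sets]\label{T:escape}
Let Assumption~\ref{ass} hold and let $\kappa\in(1,2)$. There are constants $\delta>0$ and $c,R_0<\infty$, a stationary random set $G\subset\Z^d$ with $\mathbb P[0\in G]\ge\frac12$, and for every $R\in2^{\mathbb N}$, $R\ge R_0$, a stationary field $W_R\geq0$ with $\mathbb E[W_R(0)]\le c$, such that almost surely the following holds. If $E\subset\Z^d$ satisfies
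\begin{equation}\label{density}
|E\cap B(r)|\le2\delta r^d\qquad\text{for all }r\ge R,
\end{equation}
and if $x\in G$ and $\rho(x)\le2R$, then $\tau:=\inf\{t\ge R^2\,|\,Y_t\notin E\}$ is $\bP_x$-a.s.\ finite and
\begin{equation}\label{escape}
\bE_x\Big[\sup_{t\le\tau}\,(R\vee\rho(Y_t))^\kappa\Big]\le W_R(x)R^\kappa .
\end{equation}
\end{theorem}

The point is that $W_R$ does not depend on $E$. From a point of $G$ the walk spreads out diffusively on all scales. Hence each dyadic time scale on which it visits $G$ gives it a good chance to leave $E$. A counting argument, which uses only stationarity, bounds by $(T/R^2)^{-1+\e}$ the probability that a walk started in $G$ misses $G$ on most scales between $R^2$ and $T$. The exponent $1$ in time becomes the exponent $2$ in space.

Section~\ref{sec:liouville} deduces Theorem~\ref{T} from Theorem~\ref{T:escape}, which is proved in Section~\ref{sec:escape}. Section~\ref{sec:example} contains the examples, and Appendix~\ref{sec:higher} proves Theorem~\ref{T:opt}\,(iii).

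\subsection{Notation}

\begin{itemize}
\item (Sets and rescaling) $|x|$ is the maximum norm, $|S|$ is the cardinality of $S\subset\Z^d$, and $B(r):=[-r,r]^d\cap\Z^d$. Given scales $R_n\to\infty$ and functions $v_n$ on $\Z^d$, we write $\hat v_n(x):=v_n(\lfloor R_nx\rfloor)$ for $x\in\R^d$.
\item (Discrete calculus) For $\ee=\{x,x+e_i\}$ let $\nabla v(\ee):=v(x+e_i)-v(x)$, and let $v(\ee)$ be the mean of $v$ over the two endpoints. With the adjoint $\nabla^*$ we have $\LL=-\nabla^*\omega\nabla$.
\item (Ergodic theorem) If $h$ is a stationary integrable field, then almost surely $h(\lfloor R\,\cdot\rfloor)\rightharpoonup\mathbb E[h(0)]$ weakly in $L^1_{\rm loc}(\R^d)$ as $R\to\infty$. This follows from the spatial ergodic theorem \cite{K85} applied to $h$ and its truncations. In particular the rescaled fields are equi-integrable, and we may pass to the limit in their products with bounded sequences that converge in measure.
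\end{itemize}

\section{The Liouville theorem}\label{sec:liouville}

Assumption~\ref{ass} is in force in this section and the next.

\subsection{Harmonic coordinates and compactness}

We use the following facts from \cite{ADS15}; see also \cite[Proposition~1]{BS20}.

\begin{proposition}[\cite{ADS15}]\label{P:phi}
There is a random map $\Phi:\Z^d\to\R^d$ with stationary increments such that, almost surely, $\Phi(0)=0$, $\LL\Phi=0$ and
\begin{equation}\label{sublinear}
\lim_{R\to\infty}R^{-d-1}\sum_{x\in B(R)}|\Phi(x)-x|=0.
\end{equation}
The field $\Gamma(x):=\sum_{y\sim x}\omega(x,y)(\Phi(y)-\Phi(x))^{\otimes2}$ is integrable, and $\Sigma^2:=\mathbb E[\Gamma(0)]$ is positive definite.
\end{proposition}

Let $\bar\LL:=\frac12\Sigma^2:D^2$, and define the stationary integrable field
\begin{equation}\label{def:f}
f(x):=1+\sum_{y\sim x}\big(\omega(x,y)+\omega(x,y)^{-1}\big)+\operatorname{tr}\Gamma(x).
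\end{equation}
The walk $Y$ jumps at rate at most one, and $\Phi(Y_t)$ is a martingale whose predictable quadratic variation has trace at most $t$. Hence $\bE_x[\sup_{t\le T}\rho(Y_t)^2]<\infty$ for all $x$ and $T$. It follows that $u(Y_t)$ is a martingale whenever $u$ is harmonic and $|u|\le C(1+\rho)^2$.

For bounded functions, first moments suffice for homogenization.

\begin{lemma}\label{L:hom}
Almost surely the following holds. Let $U\subset\R^d$ be open, let $R_n\to\infty$, and suppose that $R_n^2\LL v_n=fg_n$ in $R_nU\cap\Z^d$, where $\hat v_n,\hat g_n$ are bounded in $L^\infty_{\rm loc}(U)$. Then $(\hat v_n)$ is precompact in $L^1_{\rm loc}(U)$. If $\hat v_n\to v$ and $\hat g_n\to g$ in $L^1_{\rm loc}(U)$, then $\bar\LL v=\mathbb E[f(0)]\,g$ in the sense of distributions.
\end{lemma}

\begin{proof}
Write $R=R_n$. All sums run over $RU'$ for a suitable $U'\Subset U$. Testing the equation with $v_n$ times the square of a cut-off function gives
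\begin{equation}\label{cacc}
\sum\omega(\nabla v_n)^2=O(R^{d-2}).
\end{equation}
Since $\sum\omega^{-1}=O(R^d)$, we get $\sum|\nabla v_n|=O(R^{d-1})$. So $\hat v_n$ is bounded in $BV_{\rm loc}(U)$, which gives compactness.

Let $\varphi,\zeta\in C_c^\infty(U)$ with $\zeta=1$ near $\operatorname{supp}\varphi$. Set $\varphi_n:=\varphi(\Phi/R)$ and $\zeta_n:=\zeta(\cdot/R)$. Summation by parts yields
\begin{equation}\label{green}
\sum_x\zeta_n(\varphi_n\LL v_n-v_n\LL\varphi_n)=-\sum_\ee\omega\nabla\zeta_n\,(\varphi_n\nabla v_n-v_n\nabla\varphi_n).
\end{equation}
A bond contributes to the right-hand side only if $|\Phi(x)-x|\ge cR$ at one of its endpoints. By \eqref{sublinear} there are $o(R^d)$ such bonds, and by equi-integrability their total conductance is $o(R^d)$. The function $\varphi_n$ also satisfies \eqref{cacc}. By the Cauchy--Schwarz inequality, \eqref{green} is therefore $o(R^{d-2})$.

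By Taylor's formula and $\LL\Phi=0$,
\[
\Big|R^2\LL\varphi_n(x)-\tfrac12\Gamma(x):D^2\varphi(\Phi(x)/R)\Big|\le C\sum_{\ee\ni x}\omega(\ee)|\nabla\Phi(\ee)|^2\big(1\wedge R^{-1}|\nabla\Phi(\ee)|\big),
\]
and the average of the right-hand side tends to zero. Now multiply \eqref{green} by $R^{2-d}$. The ergodic theorem and \eqref{sublinear} give $\mathbb E[f(0)]\int\varphi g=\int v\,\bar\LL\varphi$.
\end{proof}

\subsection{Excess decay in measure}

Fix $\gamma\in(1,2)$ and $s>1$ with $\kappa:=s\gamma<2$. Take $\delta$, $R_0$, $G$ and $W_R$ from Theorem~\ref{T:escape}. In the rest of this section all scales $R$ are powers of two. We call $E\subset\Z^d$ \emph{$R$-sparse} if
\[
|E\cap B(r)|\le\delta(2r^d-R^d)\qquad\text{for all }r\ge R.
\]
The term $R^d$ leaves room to enlarge the set when the scale is halved:
\begin{equation}\label{room}
\text{if $E$ is $R$-sparse and $|E'|\le\delta(R/2)^d$, then $(E\setminus B(R))\cup E'$ is $R/2$-sparse.}
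\end{equation}
Let $\mathcal V$ be the space of harmonic functions with $\sup(1+\rho)^{-\gamma}|u|<\infty$. For $u\in\mathcal V$ set
\[
[u]_R:=\inf\big\{\lambda>0\,\big|\,\{|u|>\lambda(R\vee\rho)^\gamma\}\text{ is $R$-sparse}\big\},\qquad\Exc(u,R):=\inf_{\ell\in\mathcal A}\,[u-\ell]_R.
\]
The quality of a scale $R\ge R_0$ is measured by
\[
Z_R:=R^{-d}\sum_{x\in B(2R)}W_R(x),\qquad Z_R^*:=\sum_{i\ge0}(1+i)^{-2}Z_{2^iR}.
\]
Note that $\sup_R\mathbb E[Z_R^*]<\infty$.

\begin{proposition}\label{P:excess}
Almost surely, for every $\e>0$ there is $R_1<\infty$ such that
\[
\Exc(u,R/2)\le\exp\big(\e(1+Z_R^*)\big)\Exc(u,R)\qquad\text{for all $R\ge R_1$ and $u\in\mathcal V$.}
\]
\end{proposition}

\begin{proof}
We argue by compactness, with a weight at infinity as in the regularity theory of nonlocal equations (see e.g.\ \cite{S15}).

\step 1 A substitute for local boundedness. Let $G_k$ be the set of $x\in\Z^d$ for which there is $y\in G$ with
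\[
|x-y|\vee|\Phi(x)-\Phi(y)|\le k\quad\text{and}\quad\bP_y[Y_1=x]\ge1/k.
\]
The sets $G_k$ are stationary and increase to $\Z^d$. Put $G_k(R):=G_k\cap\{\rho\le R\}$. By \eqref{sublinear} and the ergodic theorem, as $R\to\infty$,
\begin{equation}\label{Gk}
\mathbf 1_{G_k(R)}(\lfloor R\,\cdot\rfloor)\rightharpoonup\mathbb P[0\in G_k]\,\mathbf 1_{[-1,1]^d}.
\end{equation}
We claim that for $u\in\mathcal V$, $R'\ge R\vee R_0\vee k$ and $0\le t\le R'^2-1$,
\begin{equation}\label{bound}
R'^{-d}\sum_{x\in G_k(R')}\bE_x|u(Y_t)|^s\le k(2k+1)^d\,Z_{R'}\,R'^{\kappa}\,[u]_R^s.
\end{equation}
Let $\lambda>[u]_R$ and $E:=\{|u|>\lambda(R\vee\rho)^\gamma\}$. Theorem~\ref{T:escape} applies to $E$ at scale $R'$. Let $y\in G$ with $\rho(y)\le2R'$. Since $u\in\mathcal V$, estimate \eqref{escape} shows that $\sup_{t\le\tau}|u(Y_t)|\in L^s(\bP_y)$. As $Y_\tau\notin E$, optional stopping gives
\[
\bE_y|u(Y_{t+1})|^s\le\bE_y|u(Y_\tau)|^s\le\lambda^sW_{R'}(y)R'^\kappa.
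\]
For $x\in G_k(R')$, take $y$ from the definition of $G_k$. Then $\bE_x|u(Y_t)|^s\le k\,\bE_y|u(Y_{t+1})|^s$, and each $y$ is used at most $(2k+1)^d$ times. This proves \eqref{bound}.

\step 2 A rough estimate. We claim that there is a deterministic $c$ such that, for all large $R$,
\begin{equation}\label{rough}
[u]_{R/2}\le c(1+Z_R)[u]_R\qquad\text{for all }u\in\mathcal V.
\end{equation}
By \eqref{Gk} we can fix $k$ so that $|B(R)\setminus G_k(R)|\le\frac\delta2(R/2)^d$ for large $R$. Let $\lambda>[u]_R$. If $c\geq1$ is large, \eqref{bound} with $t=0$ shows that $|u|>c(1+Z_R)\lambda(R/2)^\gamma$ at no more than $\frac\delta2(R/2)^d$ points of $G_k(R)$. Outside $B(R)$ we have $R\vee\rho=(R/2)\vee\rho$. So \eqref{rough} follows from \eqref{room}.

\step 3 Blow-down. Suppose that $R_n\to\infty$, $\sup_nZ^*_{R_n}<\infty$, $u_n\in\mathcal V$ and $[u_n]_{R_n}<1$. Set $w_n:=R_n^{-\gamma}u_n$. We claim that a subsequence of $\hat w_n$ converges locally in measure to an affine function.

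Let $w_n^M$ be the truncation of $w_n$ at the levels $\pm M$, $M\in\mathbb N$. Fix $\psi\in C_c^\infty(0,\frac12)$ with $\int\psi=1$, and define
\[
v_n^M(x):=\int\psi(t)\,\bE_x[w_n^M(Y_{tR_n^2})]\,dt,\qquad g_n^M(x):=-\int\psi'(t)\,\bE_x[w_n^M(Y_{tR_n^2})]\,dt.
\]
Both functions are bounded by $CM$. Integration by parts in $t$ gives $R_n^2\LL v_n^M=fg_n^M$ and $|R_n^2\LL g_n^M|\le CMf$. By Lemma~\ref{L:hom}, along a subsequence and for every $M$,
\[
\hat v_n^M\to v^M,\quad\hat g_n^M\to g^M\quad\text{in }L^1_{\rm loc}(\R^d),\qquad\bar\LL v^M=\mathbb E[f(0)]\,g^M.
\]
We have $w_n(x)=\bE_x[w_n(Y_t)]$, $|w_n-w_n^M|\le M^{1-s}|w_n|^s$ and $\int\psi'=0$. Hence \eqref{bound} implies, for all $i$ and $k$,
\begin{equation}\label{trunc}
\limsup_{n\to\infty}R_n^{-d}\sum_{x\in G_k(2^iR_n)}\big(|w_n-v_n^M|+|g_n^M|\big)(x)\le C(i,k)M^{1-s}.
\end{equation}
Use \eqref{trunc} and \eqref{Gk} for one $k$ with $\mathbb P[0\in G_k]\ge\frac12$. They show that $(v^M)$ is a Cauchy sequence and $g^M\to0$ in $L^1_{\rm loc}$ as $M\to\infty$. The limit $w$ of $v^M$ thus solves $\bar\LL w=0$ in $\R^d$. Letting $M\to\infty$ and then $k\to\infty$ in \eqref{trunc}, we see that $\hat w_n\to w$ locally in measure. Finally, \eqref{bound} with $t=0$, \eqref{Gk} and $Z_{2^iR_n}\le(1+i)^2Z^*_{R_n}$ give
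\[
2^{-id}\int_{[-2^i,2^i]^d}|w|^s\le C(1+i)^22^{is\gamma}\qquad\text{for all }i\geq0.
\]
Since $\gamma<2$, the classical Liouville theorem shows that $w$ is affine.

\step 4 Conclusion. Choose $\Lambda$ such that $c(1+z)\le\exp(\e z)$ for all $z\ge\Lambda$. The scales with $Z_R^*\ge\Lambda$ are covered by \eqref{rough}. It therefore suffices to show that $\Exc(u,R/2)\le(1+\e)\Exc(u,R)$ for all large $R$ with $Z_R^*\le\Lambda$.

Suppose not. After subtracting elements of $\mathcal A$ and normalizing, we find $R_n$ and $u_n$ as in Step~3 with $\Exc(u_n,R_n/2)>1+\e$. Let $w(x)=c_0+\xi\cdot x$ be the limit from Step~3, and set $\ell_n:=R_n^\gamma(c_0+\xi\cdot\Phi/R_n)\in\mathcal A$. Since $\gamma>1$, there is $A\ge1$ such that $|\ell_n|\le\e\rho^\gamma$ outside $B(AR_n)$. By Step~3 and \eqref{sublinear}, the set
\[
E_n':=\{x\in B(AR_n)\,|\,|u_n-\ell_n|(x)>(R_n/2)^\gamma\}
\]
has cardinality $o(R_n^d)$. With $E_n:=\{|u_n|>(R_n\vee\rho)^\gamma\}$ we have
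\[
\big\{|u_n-\ell_n|>(1+\e)((R_n/2)\vee\rho)^\gamma\big\}\subset(E_n\setminus B(R_n))\cup E_n'.
\]
By \eqref{room}, $[u_n-\ell_n]_{R_n/2}\le1+\e$ for large $n$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T}}

Fix a rational $\gamma\in(1,2)$. By Fatou's lemma, almost surely
\[
S:=\liminf_{n\to\infty}\frac1n\sum_{R_0\le R\le2^n}(1+Z_R^*)<\infty,
\]
where the sum is over powers of two. Let $u$ be harmonic with $|u|\le C(1+\rho)^{\gamma_0}$ for some $0\le\gamma_0<\gamma$. Then $\Exc(u,R)\le C'R^{\gamma_0-\gamma}$ for all $R$. Choose $\e>0$ with $\e S<(\gamma-\gamma_0)\log2$. Iterating Proposition~\ref{P:excess}, we obtain for all large $n$
\[
\Exc(u,R_1)\le C'2^{-(\gamma-\gamma_0)n}\exp\Big(\e\sum_{R_1<R\le2^n}(1+Z^*_R)\Big).
\]
The right-hand side tends to zero along a subsequence. Hence there are $\ell_i\in\mathcal A$ with $[u-\ell_i]_{R_1}\to0$. Every $x$ lies in some $G_k(R')$, so \eqref{bound} with $t=0$ shows that $\ell_i\to u$ pointwise. Since $\mathcal A$ is finite-dimensional, $u\in\mathcal A$. \qed

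\section{Escape from sparse sets}\label{sec:escape}

\subsection{Auxiliary lemmas}

Let $X$ be the walk with generator $\LL$, and put $A_t:=\int_0^tf(X_r)\,dr$. We realize both walks on the same space, with $Y_{A_t}=X_t$. We recall that $X$ does not explode and that $\mathbb P$ is invariant for the environment seen from $X$. The environment seen from $Y$ is stationary and reversible under
\[
\mathsf P[\,\cdot\,]:=\mathbb E\big[f(0)\bP_0[\,\cdot\,]\big]/\mathbb E[f(0)].
\]
We write $\mathsf E$ for the corresponding expectation. By the maximal ergodic theorem for Markov semigroups \cite{K85}, $\sup_{t>0}t^{-1}\bE_0[A_t]$ is almost surely finite. We fix $K$ so large that
\[
G:=\{z\in\Z^d\,|\,\bE_z[A_t]\le Kt\text{ for all }t>0\}
\]
satisfies $\mathbb P[0\in G]\ge\frac12$.

The first lemma is Nash's entropy and moment bound \cite{N58}; see \cite{T18} for another version for random walks. Here the definition of $G$ takes the place of ellipticity. Maximal functions play a related role in \cite{MO16}.

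\begin{lemma}\label{L:nash}
Let $\pi_{z,t}$ be the probability measure on $\Z^d$ proportional to $\exp(-|\cdot-z|/\sqrt t)$. There is $c=c(d,K)$ such that, for all $z\in G$, $t\ge1$ and nonempty $E\subset\Z^d$,
\[
\bP_z[X_t\in E]\,\log\frac1{\pi_{z,t}(E)}\le c.
\]
\end{lemma}

\begin{proof}
Constants depend only on $d$ and $K$. Let $h_t:=\bP_z[X_t=\cdot\,]$ and
\[
H(t):=-\sum h_t\log h_t,\quad I(t):=\sum\omega\nabla h_t\nabla\log h_t,\quad m(t):=\bE_z|X_t-z|,\quad F(t):=\bE_z[f(X_t)].
\]
We have $m(t)\le\int_0^tF\le Kt$. The relative entropy of $h_t$ with respect to $\pi_{z,(1+m(t))^2}$ is nonnegative, so
\begin{equation}\label{Hupper}
H(t)\le d\log(1+m(t))+C.
\end{equation}
Moreover $H(t)=\int_0^tI$. Indeed, $\int_0^t\sum_\ee\omega(\ee)h_r(\ee)\,dr<\infty$. This justifies differentiation and summation by parts when $h\log h$ is replaced by $\int_0^h(1+\log(r+\e))\,dr$, and we let $\e\downarrow0$ by monotone convergence.

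The inequality $(a-b)^2\le\frac{a+b}2(a-b)(\log a-\log b)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{fisher}
\sum|\nabla h_t|\le\sqrt{I(t)F(t)},\qquad\sum\omega|\nabla h_t|\le\sqrt{I(t)F(t)}.
\end{equation}
By the inequalities of Jensen and Sobolev, $e^{-H(t)/d}\le\|h_t\|_{\ell^{d/(d-1)}}\le C\sum|\nabla h_t|$. Hence $(e^{2H/d})'\ge1/(CF)$. Since $\int_0^t1/F\ge t^2/\int_0^tF\ge t/K$, we obtain
\begin{equation}\label{Hlower}
H(t)\ge\tfrac d2\log t-C\qquad\text{for all }t>0.
\end{equation}
The second bound in \eqref{fisher} gives $m'(t)\le\sqrt t\,I(t)+F(t)/\sqrt t$. We integrate by parts and use \eqref{Hupper} and \eqref{Hlower}:
\[
m(t)\le\int_0^t\frac{H(t)-H(r)}{2\sqrt r}\,dr+2K\sqrt t\le\sqrt t\,\Big(C+d\log\frac{1+m(t)}{\sqrt t}\Big).
\]
Therefore $m(t)\le C\sqrt t$ for $t\ge1$. Together with \eqref{Hlower}, this shows that the relative entropy of $h_t$ with respect to $\pi_{z,t}$ is at most $C$. That entropy is at least $h_t(E)\log(1/\pi_{z,t}(E))-\log2$.
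\end{proof}

The next lemma rests on the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ88}. For $R\ge1$ and $j\ge0$ set
\[
\mathcal I_j:=[2^jR^2,2^{j+1}R^2),\qquad\xi_j:=\frac1{2^{j/2}R}\sup_{t\le2^{j+1}R^2}|Y_t-Y_0|.
\]

\begin{lemma}\label{L:LZ}
There is $c=c(d)$ such that $\mathsf E\exp\big(\frac1c\sum_{j<m}\xi_j\big)\le c^m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $T:=2^mR^2$. Let $M$ be the martingale part of $Y$, and let $\check M$ be that of the walk reversed at time $T$. Under $\mathsf P$ they have the same law. The drift terms cancel in their difference, so that away from jump times
\[
2(Y_t-Y_r)=(M_t-M_r)-(\check M_{T-r}-\check M_{T-t}).
\]
The jumps have size one and rate at most one. Hence $\exp(\lambda M_t\cdot e_i-C\lambda^2t)$ is a supermartingale for $|\lambda|\le4$. It follows that for every interval $J$ of length $|J|\ge1$, the conditional expectation of $\exp(|J|^{-1/2}\osc_JM)$ given the past is at most $C$. Let $J$ run through the closures of $[0,R^2),\mathcal I_0,\dots,\mathcal I_{m-1}$. We apply the Cauchy--Schwarz inequality and then condition successively, for $M$ and $\check M$ separately. This gives
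\[
\mathsf E\exp\Big(\sum_J|J|^{-1/2}\osc_JY\Big)\le C^{m+1}.
\]
Summing a geometric series shows that $\sum_{j<m}\xi_j\le C\sum_J|J|^{-1/2}\osc_JY$.
\end{proof}

The last lemma is responsible for the exponent $2$. Its recursion is that of the Sauer--Shelah lemma.

\begin{lemma}\label{L:count}
Let $S\subset\R$ be a set in which all distances between distinct points lie in $[1,2^m)$. Suppose that for every $t\in S$ there are at most $n$ integers $j\ge0$ with $S\cap[t+2^j,t+2^{j+1})\ne\emptyset$. Then $|S|\le\sum_{k\le n}\binom mk$.
\end{lemma}

\begin{proof}
If $m=0$ or $n=0$, then $|S|\le1$. Otherwise let $b:=\max S$. Split $S$ into $S_1:=S\cap(b-2^{m-1},b]$ and $S_2:=S\cap(b-2^m,b-2^{m-1}]$. The set $S_1$ satisfies the hypothesis with $(m-1,n)$. For $t\in S_2$ the point $b$ accounts for the index $j=m-1$, which does not occur within $S_2$. So $S_2$ satisfies the hypothesis with $(m-1,n-1)$. Induction and Pascal's rule finish the proof.
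\end{proof}

\subsection{Proof of Theorem~\ref{T:escape}}

Fix $\beta\in(\frac\kappa2,1)$. We write $\lesssim$ for inequalities whose constants depend only on $d$, $\kappa$ and $\mathbb P$. Choose $\theta>0$ so small that, with $n_m:=\lceil\theta m\rceil$,
\[
\sum_{k\le3n_m}\binom mk\lesssim2^{(1-\beta)m/2}\qquad\text{for all }m\ge1.
\]
By Lemma~\ref{L:LZ} we can then fix $\Lambda$ such that $N_m'':=|\{j<m\,|\,\xi_j>\Lambda\}|$ satisfies $\mathsf P[N_m''\ge n_m]\le2^{-m}$. Define
\[
\sigma_j:=\inf\{t\in\mathcal I_j\,|\,Y_t\in G,\ |Y_t-Y_0|\le\Lambda2^{j/2}R\},\qquad N_m:=|\{j<m\,|\,\sigma_j<\infty\}|.
\]
None of these objects depends on $E$.

\step 1 The walk visits $G$ on many scales. We claim that
\begin{equation}\label{many}
\mathsf P[Y_0\in G,\ N_m<2n_m]\lesssim2^{-(1+\beta)m/2}.
\end{equation}
For $t\geq0$, let $N_m'(t)$ be the number of $j<m$ such that $Y$ visits $G$ during $tR^2+\mathcal I_j$. Consider
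\[
\mathcal S:=\{t\in[0,2^m)\,|\,Y_{tR^2}\in G,\ N'_m(t)\le3n_m\}.
\]
Lemma~\ref{L:count} applies to a maximal $1$-separated subset of $\mathcal S$. Hence $\mathcal S$ has Lebesgue measure at most $2\sum_{k\le3n_m}\binom mk$. By stationarity, the expectation of this measure is $2^m\,\mathsf P[Y_0\in G,\ N_m'(0)\le3n_m]$. Since $N_m\ge N'_m(0)-N_m''$, we obtain \eqref{many}.

\step 2 Each visit is likely to end the stay in $E$. Let $\e:=2^{-1/\theta}$, and let $E$ and $x$ be as in the theorem. We claim that, if $\delta$ is small and $R_0$ is large, then for all $j\geq0$ and all $z\in G$ with $|z-x|\le\Lambda2^{j/2}R$,
\begin{equation}\label{trial}
\bP_z[Y_r\in E\text{ for all }r\le2^jR^2]\le\e.
\end{equation}
Set $t:=\e2^jR^2/(2K)$, which is at least one if $R_0$ is large. The definition of $G$ gives $\bP_z[A_t>2^jR^2]\le\e/2$. Since $R\vee|z|\le C\sqrt t$, assumption \eqref{density} yields
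\[
\pi_{z,t}(E)\lesssim t^{-d/2}\sum_{l\ge0}e^{-l}\,\big|E\cap B((C+l+1)\sqrt t)\big|\lesssim\delta.
\]
For small $\delta$, Lemma~\ref{L:nash} gives $\bP_z[X_t\in E]\le\e/2$. As $X_t=Y_{A_t}$, this proves \eqref{trial}.

Now consider the first, third, fifth, \dots\ of the finite times $\sigma_j$. They are stopping times. The associated intervals $[\sigma_j,\sigma_j+2^jR^2]$ are disjoint, and for $j<m$ they lie in $[R^2,2^{m+1}R^2)$. The strong Markov property and \eqref{trial} give
\begin{equation}\label{tail}
\bP_x[\tau\ge2^{m+1}R^2,\ N_m\ge2n_m]\le\e^{n_m}\le2^{-m}.
\end{equation}

\step 3 Conclusion. By \eqref{tail},
\[
\bE_x[(\tau/R^2)^\beta]\lesssim W_R'(x):=1+\sum_{m\ge1}2^{\beta m}\,\bP_x[N_m<2n_m].
\]
The field $W_R'$ is stationary. By \eqref{many} and $f\ge1$ we have $\mathbb E[\mathbf 1_G(0)W_R'(0)]\lesssim1$. In particular, $\tau$ is finite.

Lenglart's inequality \cite[Proposition~IV.4.7]{RY99} bounds the $\kappa$-th moment of the supremum of a martingale by a constant times the $\frac\kappa2$-th moment of its predictable quadratic variation. Thus
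\[
\bE_x\Big[\sup_{t\le\tau}|\Phi(Y_t)-\Phi(x)|^\kappa\Big]\lesssim\bE_x[\tau^{\kappa/2}]\lesssim R^\kappa W_R'(x).
\]
Choose $\eta>0$ with $\kappa(\frac12+\eta)<\beta$, and let $\Xi:=\sup_j2^{-\eta j}\xi_j$. By Lemma~\ref{L:LZ}, every moment of $\Xi$ under $\mathsf P$ is bounded uniformly in $R$. Young's inequality gives, for some $r=r(\kappa,\beta,\eta)<\infty$,
\[
R^{-\kappa}\sup_{t\le\tau}|Y_t-x|^\kappa\le\Xi^\kappa(\tau/R^2)^{\kappa(\frac12+\eta)}\le\Xi^r+(\tau/R^2)^\beta.
\]
Since $\rho(x)\le2R$, estimate \eqref{escape} holds with $W_R(x):=C\,\mathbf 1_G(x)\big(W_R'(x)+\bE_x[\Xi^r]\big)$. \qed

\section{Environments with infinitely many harmonic functions}\label{sec:example}

Parts (i) and (ii) of Theorem~\ref{T:opt} follow from one construction.

\begin{proposition}\label{P:example}
Let $a,b\in[0,d-1)$ with $a+b>2$, and set $\alpha:=d+1-a$. There is a stationary ergodic law with the following properties.
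\begin{enumerate}[(i)]
\item $\omega(\ee)\in L^p$ whenever $ap<d-1$, and $\omega(\ee)^{-1}\in L^q$ whenever $bq<d-1$, with the convention $0\cdot\infty=0$.
\item Almost surely, $\dim\mathcal H_\gamma=\infty$ for every $\gamma>\alpha\vee(d-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:opt}\,(i) and (ii)]
If $\frac1p+\frac1q>\frac2{d-1}$, we can choose $a,b$ with $ap<d-1$, $bq<d-1$ and $a+b>2$. Since $\alpha\le d+1$, this gives (ii). For (i), first let $d=3$. Fix $b\in(0,\frac2q)$ and take $a<2$ close to $2$, so that $\alpha=4-a$ is close to $2$. For $d>3$, repeat this environment in every slice $\Z^3\times\{y\}$ and give all other bonds conductance one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:example}]
Long insulated wires also underlie the examples of \cite{BCKW21}. Here they form infinite trees that carry a current from infinity to their leaves. Each tree is wrapped in several conducting shells, which recapture almost all of the current that leaks out.

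\step 1 Trees. Let $\zeta$ be a Haar distributed vector of $d$ dyadic integers. The group $\Z^d$ acts ergodically on $\zeta$ by translation. For $n=kd+r$ with $0\le r<d$, let $\mathcal P_n$ be the partition of $\R^d$ into boxes by the hyperplanes
\[
x_i\equiv\zeta_i\bmod2^{k+1}\quad(i\le r),\qquad x_i\equiv\zeta_i\bmod2^k\quad(i>r).
\]
Every box of $\mathcal P_{n+1}$ consists of two boxes of $\mathcal P_n$. Join the center of each box of $\mathcal P_n$ to the center of its parent. Apart from its upper endpoint, this segment lies inside the box, in the hyperplane that separates the two children of the box. Hence segments meet only at common endpoints.

For $j\ge1$, let $T_j$ be the union of the segments with $n\ge(j+2)d$, translated by $2^j(1,\dots,1)$ and viewed as a subgraph of $\Z^d$. If $v\in T_j$, then at least $d-1$ of the numbers $v_i-\zeta_i$ have dyadic valuation exactly $j$. As $d\ge3$, the trees $T_j$ are disjoint.

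Set $t_j:=2^j$. The \emph{height} of $v\in T_j$ is $t_j$ plus its distance in $T_j$ from the leaves below it. The vertices of height $t$ form a periodic set of density $n_j(t)\asymp t^{-d}$. Each has one parent and, if $t>t_j$, exactly $n_j(t-1)/n_j(t)\in\{1,2\}$ children. Here and below, the constants in $\asymp$ and $\lesssim$ do not depend on $j$ or $t$.

\step 2 Cables. Choose an integer $m$ such that $\sigma:=\alpha/(m+1)\le\frac12\wedge(a+b-2)$. Let $L:=2m+5$, and let $\mathcal T$ be the union of all segments of the dilated trees $LT_j$. For $v\in T_j$ and $0\le i\le m$ define the \emph{cell}
\[
C(v,i):=\{x\in Lv+B(m+2)\,|\,\operatorname{dist}(x,\mathcal T)=i\}.
\]
The cells of $T_j$ form the $j$-th \emph{cable}.

Every cell is connected. For $i=0$ it is a star. For $i\geq1$ it is the surface of the cube $Lv+B(i)$, in which the interior of each face pierced by $\mathcal T$ is replaced by a tube attached to the rim of that face. The faces of codimension two of a cube form a connected set because $d\ge3$.

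The cells adjacent to $C(v,i)$ are exactly the cells $C(v,i\pm1)$ and the cells $C(v',i)$ with $v'$ a neighbor of $v$ in $T_j$. Only cells with $i=m$ have neighbors outside their cable, and different cables are not adjacent.

\step 3 Currents and conductances. Fix $j$. For $0\le i\le m$ and $t\ge t_j$ put
\[
U_i(t):=2^{-i}t^\alpha(t/t_j)^{-i\sigma}.
\]
Then $U_i(t+1)-U_i(t)\asymp U_i(t)/t$, and $U_i(t)-U_{i+1}(t)\asymp U_i(t)$ for $i<m$. For $t\ge t_j-1$ set
\[
S_i(t):=1-\Big(\frac{t+1}{t_j}\Big)^{-(i+1)\sigma}\quad(-1\le i<m),\qquad S_m(t):=1.
\]
Let $v$ have height $t$ and parent $v'$. We prescribe the following positive currents:
\[
\frac{S_i(t)-S_{i-1}(t)}{n_j(t)}\ \text{ from $C(v',i)$ to $C(v,i)$},\qquad
\frac{S_i(t)-S_i(t-1)}{n_j(t)}\ \text{ from $C(v,i)$ to $C(v,i+1)$, for $i<m$}.
\]
Each is split equally among the bonds joining the two cells. By telescoping, inflow equals outflow in every cell, with one exception. If $v$ is a leaf, then $C(v,m)$ has the surplus $1/n_j(t_j)$, which we remove by a sink spread evenly over that cell.

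Write $\lambda:=t^d(t/t_j)^{-i\sigma}\asymp t^{a-1}U_i(t)$. Up to constants, the first current lies between $\lambda t^{-1}$ and $\lambda$, and the second lies between $\lambda t^{-1-\sigma}$ and $\lambda t^{-1}$. All currents entering or leaving $C(v,i)$, including the sink, are $\lesssim\lambda$.

Give the bonds inside $C(v,i)$ the conductance $\Lambda t^a$. Let $u_j$ on this cell be the solution of Kirchhoff's equations with the prescribed external currents and with mean $U_i(t)$. The cells are connected and of bounded size, so the oscillation of $u_j$ on the cell is $\lesssim U_i(t)/(\Lambda t)$. Fix a large $\Lambda$, independent of $j$. Then, across every bond between two cells, the drop of $u_j$ has the sign of the prescribed current and is comparable to the drop of $U$.

We \emph{define} the conductance of such a bond as its current divided by this drop. Up to constants, it lies in $[t^{a-1},t^a]$ for currents of the first kind, and in $[t^{a-2-\sigma},t^{a-2}]$ for those of the second kind. All bonds that do not lie within a cable get conductance one, and we set $u_j:=0$ outside the $j$-th cable. Finally, we translate the whole configuration by an independent uniform element of $\{0,\dots,L-1\}^d$. This makes $(\omega,(u_j)_j)$ stationary and ergodic.

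At height $t$ we have $t^{-b}\lesssim\omega\lesssim t^a$. For $p<\infty$ it follows that
\[
\mathbb E[\omega(\ee)^p]\lesssim1+\sum_{j\ge1}\sum_{t\ge2^j}t^{ap-d},
\]
which is finite if $ap<d-1$. If $a=0$, then $\omega$ is bounded. The same argument applies to $\omega^{-1}$, and (i) follows.

\step 4 Correction to harmonic functions. By construction, $\LL u_j=F_j-\nabla^*g_j$. Here $F_j$ is the sink term, which is periodic with mean $L^{-d}$. The field $g_j$ equals $\nabla u_j$ on the bonds leaving the $j$-th cable and vanishes elsewhere. Since $U_m(t)\le C_jt^\sigma$,
\[
\mathbb E[g_j(\ee)^2/\omega(\ee)]\le C_j\sum_tt^{2\sigma-d}<\infty.
\]
The periodic function $F_j-F_1$ has mean zero, so it is the divergence of a bounded stationary field. As $\omega^{-1}$ is integrable, we conclude that $\LL(u_j-u_1)=-\nabla^*\tilde g_j$ for a stationary $\tilde g_j$ with $\mathbb E[\tilde g_j^2/\omega]<\infty$.

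Project $\tilde g_j/\omega$ orthogonally, in $L^2$ with weight $\omega$, onto the closure of the gradients of bounded stationary fields. The projection is a stationary gradient $\nabla\chi_j$, and we normalize $\chi_j(0)=0$. It satisfies $\mathbb E[\omega(\nabla\chi_j)^2]<\infty$ and $\LL\chi_j=-\nabla^*\tilde g_j$. Hence
\[
v_j:=u_j-u_1-\chi_j,\qquad j\ge2,
\]
is harmonic.

These functions are linearly independent. Indeed, a finite relation $\sum c_jv_j=0$ with $c_k\ne0$ would give $c_k\nabla u_k=\sum c_j\nabla\chi_j$ on the $k$-th cable. By the ergodic theorem, the right-hand side has finite energy per unit volume. The energy per unit volume of $u_k$ is at least a constant times $\sum_tS_0(t)(U_0(t+1)-U_0(t))=\infty$.

\step 5 Growth. Fix $j$ and $\e\in(0,1)$. The vertices of $T_j$ with height in $[2^k,2^{k+1})$ lie on boundedly many lattice lines, modulo a period of order $2^k$. The probability that one of their cells meets $B(2^{(1-\e)k})$ is therefore $O(2^{-\e(d-1)k})$. By the Borel--Cantelli lemma, almost surely $|u_j(x)|\le C(1+|x|)^{\alpha/(1-\e)}$.

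Next, $\nabla\chi_j$ is integrable. By the ergodic theorem, for every large $R$ there is $r\in[R,2R]$ such that the sum of $|\nabla\chi_j|$ over the surface of $B(r)$ is $O(R^{d-1})$. Also $|\chi_j(re_1)|=O(R)$. The surface is connected, so $|\chi_j|=O(R^{d-1})$ on it. The maximum principle for $v_j$ now gives $v_j\in\mathcal H_\gamma$ for all $\gamma>\alpha\vee(d-1)$.
\end{proof}

\begin{remark}
For $d\ge4$ we may take $a>2$. Then $\mathbb E[u_j(0)]\le C\sum_tt^{\alpha-d}<\infty$, so the average of $|v_j|$ over $B(R)$ is $O(R)$. Thus the pointwise growth condition in Theorem~\ref{T} cannot be replaced by a condition on $L^1$-averages.
\end{remark}

\appendix

\section{Liouville theorems of higher order}\label{sec:higher}

We prove Theorem~\ref{T:opt}\,(iii) by a three-circle argument of the kind used by Ding \cite{D04}. The input is \cite[Theorem~2]{BS20}: if $\frac1p+\frac1q<\frac2{d-1}$, there is $c=c(d,p,q)$ such that harmonic functions satisfy
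\begin{equation}\label{BS}
\max_{y+B(n)}|u|\le c\,\big(\|\omega\|_{\underline L^p(y+B(2n))}\|\omega^{-1}\|_{\underline L^q(y+B(2n))}\big)^c\,\|u\|_{\underline L^1(y+B(2n))}.
\end{equation}
The underlined norms are normalized by volume. The proof in \cite{BS20} uses the equation only in $y+B(2n)$.

\step 1 Compactness. Let $u_n$ be harmonic in $R_nU$, with $\hat u_n$ bounded in $L^1_{\rm loc}(U)$. By \eqref{BS} and Lemma~\ref{L:hom}, a subsequence converges in $L^1_{\rm loc}(U)$ to a solution of $\bar\LL h=0$. Applying \eqref{BS} to $u_n-h(z)$ on small macroscopic boxes around $R_nz$ shows that the convergence is locally uniform.

\step 2 Three circles. Let $D_r:=\{x\in\R^d\,|\,x\cdot(\Sigma^2)^{-1}x<r^2\}$, and let $\|\cdot\|_k$ be the normalized $\ell^2$-norm on $D_{2^k}\cap\Z^d$. For non-integer $\gamma>0$ there is $k_0$ such that, for $k\ge k_0$ and $u$ harmonic in $D_{2^{k+1}}$,
\begin{equation}\label{three}
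\|u\|_{k+1}\le2^\gamma\|u\|_k\quad\Longrightarrow\quad\|u\|_k\le2^\gamma\|u\|_{k-1}.
\end{equation}
Otherwise Step~1 produces a solution of $\bar\LL h=0$ in $D_2$. Its mean square over $D_r$ has the form $\sum_lc_lr^{2l}$, with
\[
c_l\ge0,\qquad\sum c_l=1,\qquad\sum c_l4^l\le4^\gamma,\qquad\sum c_l4^{-l}\le4^{-\gamma}.
\]
The equality case of the Cauchy--Schwarz inequality then forces $\gamma$ to be an integer.

\step 3 Upper bound. Let $\gamma<\gamma'<\lceil\gamma\rceil$. Every $u\in\mathcal H_\gamma$ satisfies $\|u\|_{k+1}\le2^{\gamma'}\|u\|_k$ for infinitely many $k$. By \eqref{three} with $\gamma'$, this holds for all $k\ge k_0$. Take $\|\cdot\|_k$-orthonormal bases of a finite-dimensional subspace of $\mathcal H_\gamma$. By Step~1, their rescalings converge along a subsequence to an orthonormal family in $\mathcal Q$, the space of $\bar\LL$-harmonic polynomials of degree less than $\gamma$. Hence $\dim\mathcal H_\gamma\le\dim\mathcal Q$.

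\step 4 Lower bound. For $h\in\mathcal Q$, let $u_{k,h}$ be harmonic in $D_{2^{k+2}}$ and equal to $h(2^{-k}\cdot)$ outside. The maximum principle and the Dirichlet principle bound its rescaling and its rescaled energy. Every limit is thus in $H^1_{\rm loc}(\R^d)$, is $\bar\LL$-harmonic in $D_4$, and equals $h$ outside $D_4$. So the limit is $h$.

For large $k$, the space $\{u_{k,h}\,|\,h\in\mathcal Q\}$ therefore has dimension $\dim\mathcal Q$, and on it $\|\cdot\|_k$ is a norm with $\|\cdot\|_{k+1}\le2^\gamma\|\cdot\|_k$. By \eqref{three}, $\|\cdot\|_i\le2^{\gamma(i-k_0)}\|\cdot\|_{k_0}$ on this space for $k_0\le i\le k$. Pointwise limits of $\|\cdot\|_{k_0}$-orthonormal bases give $\dim\mathcal Q$ independent harmonic functions on $\Z^d$. By \eqref{BS} they belong to $\mathcal H_\gamma$. \qed

\end{document}
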